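# Closed Hyperelliptic Solutions of the Modified Korteweg-de Vries Equation of Genus $g$: Area as the Only Obstruction to Approximation

Claude

*Autonomous unpublished manuscript*

## Abstract

The Weierstrass al function of a hyperelliptic curve gives a complex solution of the modified Korteweg-de Vries (MKdV) equation. We study the closed plane curves whose curvature is such a solution. They exist for every genus $g\ge2$ and every rotation index, and they stay real and closed under the MKdV flow. All of them enclose zero signed area. Conversely, every smooth closed curve of zero area is approximated, with any number of derivatives, by such curves of genus exactly $g$, with an error smaller than every power of $1/g$. If the Miura transformation may also be taken at an ordinary point of the hyperelliptic curve, the same approximation holds for every smooth closed plane curve.

**MSC:** 37K20, 35Q53, 14H70, 53A04

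## §1. Introduction

The focusing MKdV equation governs the curvature of a plane curve moving without stretching [GP]. Its simplest solutions are Euler's elasticae, of which only the circle and the figure-eight are closed. The figure-eight has the square of a Jacobi elliptic function as its tangent, so one may ask what replaces it in higher genus.

Matsutani [Ma1] proved that the logarithmic derivative of the al function of any nonsingular hyperelliptic curve solves the MKdV equation, and that the Miura transformation carries it to $\wp_{gg}$. This is an identity on a complex Jacobian. It does not say whether the solution is real and regular, or whether the plane curve closes. The density of finite type solutions is discussed in [Ma1] only heuristically.

The question of reality has since been answered. Besides the general theory [BBEIM, GH], Bernatska [Be] gave reality conditions in terms of $\wp$ functions, and Wright [Wr] gave sharp amplitude bounds. Closed curves built from al functions have been sought in [Ma2, MP, Ma3, Ma4]. The closed examples of genus three and five in [Ma3, Ma4] are numerical. They concern a gauged equation, which reduces to the MKdV equation only under a further condition.

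Closed finite-gap curves have also been studied through the vortex filament equation. Grinevich and Schmidt [GS] found the spectral closing condition, and Calini and Ivey [CI] constructed space curves of higher genus near multiply covered circles. After work of Grinevich [Gr], Klein and Kilian [KK] proved that closed finite-gap plane curves are $W^{2,2}$-dense among closed plane curves. That theorem gives no rate, does not specify the genus or the nonsingularity of the spectral curve, and does not concern al functions.

In this article we determine all pairs (genus, rotation index) realized by closed curves of al functions, and we determine the $C^\infty$ closure of this class of curves. We also strengthen the planar density theorem of [KK] for smooth curves to all derivatives, nonsingular spectral curves, exact genus and a rate. Conventions are fixed in §2. The main result is Theorem 3-2, and §4 discusses it.

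## §2. Differentials of a Hyperelliptic Curve and Monodromy of a Loop

**Convention 2-1.** Let $C_g$, $g\ge1$, be the curve
$$y^2=f(x)=x^{2g+1}+\lambda_{2g}x^{2g}+\cdots+\lambda_0,$$
where $f$ has complex coefficients and simple roots. We mark a finite point of $C_g$, which after a translation is $(0,y_0)$. The Abel map is
$$u_r=\sum_{j=1}^g\int_\infty^{(x_j,y_j)}\frac{x^{r-1}dx}{2y},\qquad r=1,\dots,g.$$
Its period lattice is $\Lambda$, and $e_1,\dots,e_g$ is the standard basis of $\mathbb C^g$. We put
$$F(x)=\prod_{j=1}^g(x-x_j)=x^g+\gamma x^{g-1}+\cdots,\qquad\gamma=-\wp_{gg}.$$
If $y_0=0$, the al function of the marked branch point is a constant multiple of $\sqrt{F(0)}$.

We write $\partial_s=\partial/\partial u_g$ and $\partial_\tau=\partial/\partial u_{g-1}$, with $\partial_\tau=0$ if $g=1$. Inverting the differential of the Abel map gives [Ma1, Mu]
$$\partial_sx_j=\frac{2y_j}{F'(x_j)},\qquad\partial_\tau x_j=(x_j+\gamma)\,\partial_sx_j.\tag{2-1}$$

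The next proposition is the theorem of [Ma1] when $y_0=0$, and is known in general [GH]. We prove it to fix the constants.

**Proposition 2-2.** *Put $U=\lambda_{2g}+2\wp_{gg}$, $\partial_t=2\lambda_{2g}\partial_s-4\partial_\tau$ and*
$$\mu=\frac{F_s(0)+2y_0}{2F(0)},\qquad k=-2i\mu.\tag{2-2}$$
*Then*
$$f=\tfrac14F_s^2-\tfrac12FF_{ss}+(x+U)F^2,\qquad U=\mu_s+\mu^2,\tag{2-3}$$
$$k_t+\tfrac32k^2k_s+k_{sss}=0.\tag{2-4}$$

*Proof.* By (2-1), $F_s(x_j)=-2y_j$. Hence $f-F_s^2/4=FW$ for a polynomial $W$. Differentiating in $s$ and putting $x=x_j$ shows that $F$ divides $W+F_{ss}/2$. Comparison of leading terms gives the first identity of (2-3), and its value at $x=0$ gives the second.

Both sides of $F_\tau=(x+\gamma)F_s-\gamma_sF$ have degree less than $g$ and agree at the $x_j$, so they are equal. At $x=0$ this gives $\mu_\tau=(\gamma\mu-\gamma_s/2)_s$. Substituting $2\gamma=\lambda_{2g}-\mu_s-\mu^2$ yields (2-4). ∎

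**Definition 2-3.**

1. A *loop* is a smooth map $Z:\mathbb R/L\mathbb Z\to\mathbb C$ with $Z_s=e^{i\phi}$ and $\phi$ real. Its curvature, rotation index and signed area are
$$k=\phi_s,\qquad m=\frac1{2\pi}\int_0^Lk\,ds,\qquad S=\frac1{2i}\oint\bar Z\,dZ.$$
It is *primitive* if it is not multiply covered.
2. A smooth real function $k(s)$ is *hyperelliptic of genus $g$* if it is the restriction of (2-2) to a line $u^0+se_g$ on which $F$ and $1/F(0)$ are generically finite. No reality condition is imposed on $C_g$ or $u^0$.
3. A loop with such a curvature is a *hyperelliptic loop*. It is an *al loop* if $y_0=0$. In that case $Z_s$ is a constant multiple of $\mathrm{al}^2$.

The dilations of $x$ show that these notions do not depend on scale. Read from the top degree downward, (2-3) expresses each coefficient of $F$ as a differential polynomial in $U$. Hence, if $k$ is hyperelliptic and has period $L$, then $F$ is smooth and has period $L$.

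For a polynomial $F$, we take $\bar F$ and $\operatorname{Im}F$ coefficientwise. Let $\mathcal T_f$ be the set of pairs $(F,a)$, with $F$ monic of degree $g$ and $a=a_gx^g+\cdots+a_0$ real, such that
$$f=xF\bar F-a^2.\tag{2-5}$$
On such pairs we consider the flows
$$\begin{aligned}F_s&=2i(a_gF-a),&a_s&=-2x\operatorname{Im}F,\\F_\tau&=2i\big((a_gx+a_{g-1})F-(x+\gamma)a\big),&a_\tau&=-2x\operatorname{Im}\big((x+\bar\gamma)F\big).\end{aligned}\tag{2-6}$$
The following is a form of the known reality condition (compare [Be, Wr]).

**Lemma 2-4.** *Along any orbit of the $s$-flow in $\mathcal T_f$, the function $k=2a_g$ is hyperelliptic, with $y_0=ia_0$. It extends to a bounded real-analytic real solution $k(s,t)$ of (2-4) on $\mathbb R^2$, which is hyperelliptic with the same marked curve for each $t$. Every period of $k(\cdot,0)$ is a period of $k(\cdot,t)$.*

*Proof.* Direct substitution shows that (2-6) preserves the degree conditions, $f$ and $a_0$. For $x<0$, (2-5) reads $|x||F|^2+a^2=-f$. Thus $\mathcal T_f$ is compact and the flows are complete.

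Attach to $(F,a)$ the divisor defined by $F(x)=0$, $y=ia(x)$. It is nonspecial, so it is determined by its Abel image. Where the $x_j$ are distinct and $y_j\ne0$, (2-6) implies (2-1). Such pairs are dense when $f$ is allowed to vary. By continuity, the two flows always translate $u$ along $e_g$ and $e_{g-1}$.

Next, $F_s(0)+2y_0=2ia_gF(0)$. The function $F(0)$ cannot vanish on an $s$-interval, since then $a_0=0$ and $f$ would have a double root at $0$. Hence (2-2) equals $2a_g$ on a dense subset of the real $(s,\tau)$-plane, and Proposition 2-2 applies.

Finally, a period $L$ of $k(\cdot,0)$ is a period of $F$ and $F_s$, which determine the divisor. Hence $Le_g\in\Lambda$, which proves the last assertion. ∎

**Definition 2-5.** Let $\sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix}$, $\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix}$ and $x=z^2$. For a continuous function $k$ of period $L$, put $\mu=ik/2$ and solve
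$$\Psi_s=\mathcal L\Psi,\qquad\mathcal L=\mu\sigma_3+z\sigma_1,\qquad\Psi(0)=1.$$
The *monodromy* is $M(z)=\Psi(L,z)$, and $\Delta=\frac12\operatorname{tr}M$.

**Lemma 2-6.** *Let $k$ be real.*

1. *We have $M(z)=\sigma_3M(-z)\sigma_3=\sigma_1\overline{M(\bar z)}\sigma_1$, and $M(z)\in SU(2)$ for imaginary $z$. In particular $\Delta$ is a real entire function of $x$.*
2. *Suppose $\int_0^Lk\,ds=2\pi m$ with $m\in\mathbb Z$, and put $\phi=\int_0^sk$, $Z=\int_0^se^{i\phi}$. Then $\Delta^2-1=|Z(L)|^2z^2+O(z^4)$. If $Z(L)=0$, then $M-\Delta=O(z^2)$ and*
$$\Delta^2-1=\begin{cases}-4S^2z^4+O(z^6)&\text{always},\\|\mathcal I|^2z^6+O(z^8)&\text{if }S=0,\end{cases}\qquad\mathcal I=\oint Z^2d\bar Z.\tag{2-7}$$
3. *If $k$ is hyperelliptic, there is an entire function $H(x)$ with*
$$\Delta^2-1=H^2f.\tag{2-8}$$

*Proof.* (1) follows from the corresponding properties of $\mathcal L$.

(2) Write $\Psi=e^{i\phi\sigma_3/2}\,\Xi$. Then $M=(-1)^m\Xi(L)$ and
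$$\Xi_s=z\,\Omega_s\Xi,\qquad\Omega=\begin{pmatrix}0&\bar Z\\Z&0\end{pmatrix}.\tag{2-9}$$
Iteration gives $\Xi=1+z\Omega+O(z^2)$. When $Z(L)=0$, it gives, after an integration by parts,
$$\Xi(L)=1-2iSz^2\sigma_3-z^3\begin{pmatrix}0&\bar{\mathcal I}\\\mathcal I&0\end{pmatrix}+O(z^4).$$
Now use $\Delta^2-1=\frac14(M_{11}-M_{22})^2+M_{12}M_{21}$.

(3) Put $A=\mu F-F_s/2$. Since $A(0)=y_0$ is constant, $G=F+A_s/x$ is a polynomial. By (2-3), $A^2+xFG=f$. Differentiating this identity gives $G_s=2A-2\mu G$. Hence
$$X=\begin{pmatrix}A&zF\\zG&-A\end{pmatrix}\quad\text{satisfies}\quad X_s=[\mathcal L,X],\qquad X^2=f.\tag{2-10}$$
As $X$ is periodic, $X|_{s=0}$ commutes with $M$. It does not vanish for $z\neq0$, because $f$ has simple roots. Thus $M=\Delta+HX|_{s=0}$, with $H$ even and holomorphic for $z\ne0$.

At $z=0$, either $A(0)\ne0$, or $F(0)G(0)=f'(0)\ne0$. Since $M_{12}$ is odd, $H$ is regular in both cases. Taking determinants gives (2-8). ∎

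On $\mathcal T_f$ we have $A=ia$ and $G=\bar F$, and (2-10) is the $s$-flow of (2-6).

## §3. Closed Hyperelliptic Solutions of the Modified Korteweg-de Vries Equation

**Definition 3-1.** An *MKdV motion* is a family of loops $Z(s,t)$ of fixed length satisfying
$$Z_t=-\left(\tfrac12k^2+ik_s\right)Z_s.\tag{3-1}$$
Its curvature obeys (2-4). Equivalently, $q=k/2$ obeys $q_t+6q^2q_s+q_{sss}=0$.

**Theorem 3-2.**

1. *Every al loop has signed area zero. In particular, no al loop is a simple closed curve.*
2. *For every $g\ge2$ and every $m\in\mathbb Z$, there are infinitely many pairwise non-similar primitive al loops of genus $g$ and rotation index $m$. The only primitive al loop of genus one is Euler's figure-eight.*
3. *Let $Z$ be any loop and let $l\ge1$. For every sufficiently large $g$ there is a hyperelliptic loop $Z_g$ of genus $g$, with the length and rotation index of $Z$, such that*
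$$\|Z_g-Z\|_{C^l}=O(g^{-q})\quad\text{for every }q>0.$$
*If $Z$ has area zero, the $Z_g$ can be taken to be al loops. Consequently, a loop is a $C^\infty$ limit of al loops if and only if its signed area is zero.*
4. *Each loop constructed in (2) and (3) is the initial position of a real-analytic MKdV motion defined for all $t\in\mathbb R$. This motion has bounded curvature and consists of hyperelliptic loops with the same marked curve.*

**Remark 3-3.**

1. The genus is an invariant of the loop. By (2-8), the roots of $f$ are the zeros of odd order of $\Delta^2-1$ as a function of $x$. Thus the loops in the theorem are not loops of lower genus in disguise.
2. Remark 3-3 (1) of [Ma1] suggests that al functions exhaust the finite type solutions. By the theorem they do not even approximate a loop of nonzero area, and they approximate all other loops.
3. Zero-area elliptic examples with prescribed rotation index are due to Langer; see the account in [Ko]. By (2), nonzero rotation index is impossible for al functions of genus one.
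4. Several ideas in the proof come from earlier work. The closing condition in Lemma 3-4 is that of [GS], and the index formula there is an analogue of the topological charge formula of [GN]. The appearance of the area in (2-7) is familiar from bicycle monodromy [BLPT]. Approximation by closing the high spectral gaps goes back, for curves, to [Gr, KK]. Generic simplicity of the low spectrum, without closing constraints, is proved in [KLT].

The plan of the proof is as follows. Part (1) is read off from the monodromy. For (2), we express closedness and the rotation index through one differential, and solve its period problem near a degenerate curve. For (3), we make the low spectrum simple, truncate the high spectrum in nonlinear Fourier coordinates, and recover $(F,a)$ from the monodromy.

**Proof of Theorem 3-2 (1).** By (2-7) and (2-8), $H^2f=-4S^2x^2+O(x^3)$. Since $f$ has a simple zero at $0$, the left side cannot vanish to order exactly two. Hence $S=0$. A simple closed curve has $S\ne0$. ∎

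**Lemma 3-4.** *Let $f(0)=0$, and take an orbit of the $s$-flow in $\mathcal T_f$. Let $P$ be a real monic polynomial of degree $g$ with $P(0)=0$, and put $dp=P\,dx/2y$. Suppose that $L>0$ and that all periods of $L\,dp$ lie in $2\pi i\mathbb Z$.*

1. *The function $k=2a_g$ is the curvature of an al loop of length $L$.*
2. *If this loop is a $d$-fold cover, then all periods of $L\,dp$ lie in $2\pi id\,\mathbb Z$.*
3. *If $f>0$ on $(0,\infty)$, then $m=0$. If $\{x>0:f(x)\le0\}$ is one interval $[b,b']$, then $\pi|m|=L\,\big|\int_b^{b'}dp\big|$.*

*Proof.* Near $\infty$ take $y\sim z^{2g+1}$. Then $dp=(1+O(z^{-2}))dz$, and the Abel map of a single point satisfies $\operatorname{res}_\infty(u\,dp)=e_g$. Riemann's bilinear relation therefore gives $Le_g\in\Lambda$. So $F$ and $k$ have period $L$. Since $F(0)$ is a nonzero multiple of $e^{i\phi}$, we have $\int_0^Lk\,ds\in2\pi\mathbb Z$.

Let $L'$ be any period of $k$, and form the monodromy over $L'$. By (2-8), $\zeta=\Delta+Hy$ is holomorphic and nowhere zero on $C_g\setminus\{\infty\}$. It is the multiplier of the solution $\psi$ of $\psi_s=\mathcal L\psi$ with $X\psi=y\psi$. This solution satisfies
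$$\frac{\partial_s\psi_1}{\psi_1}=\frac{y+F_s/2}{F}=\mu+\frac{x\bar F}{y+ia}.\tag{3-2}$$
For large $|x|$, the middle expression gives $\log\zeta=L'z+O(1/z)$. Thus $d\log\zeta-L'dp$ is a holomorphic differential with purely imaginary periods, and so it is zero. Taking $L'=L/d$ proves (2).

Now take $L'=L$. Near $x=0$ we have $\int_0dp=O(z^3)$, because $P(0)=0$. Also $\zeta=\pm1$ at $x=0$. Hence $Hy=(\zeta-\zeta^{-1})/2=O(z^3)$, and $\Delta^2-1=O(z^6)$. Lemma 2-6 (2) gives $Z(L)=0$, proving (1).

For (3), observe that $a(x)\ne0$ for $x\in[b,b']$ and all $s$. Otherwise (2-5) would force $F$ and $a$ to vanish together, giving a double root of $f$. On $x>0$ choose $y>0$ where $f>0$, and choose $y/i$ with the sign of $a$ where $f<0$. Then $y+ia\ne0$ and $|y+ia|\ge\sqrt x\,|F|$. Therefore
$$\Theta(x)=\int_0^L\Big(\mu+\frac{x\bar F}{y+ia}\Big)ds$$
is a continuous logarithm of $\zeta$ on $(0,\infty)$, with $\Theta(0+)=i\pi m$. By (3-2), $\operatorname{Im}\Theta\to0$ as $x\to\infty$. Finally, $d\Theta=L\,dp$ is real outside $[b,b']$ and imaginary inside. This proves (3). ∎

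**Proof of Theorem 3-2 (2).**

*Step 1: the curves.* Let $g\ge2$. For $j=1,\dots,g-1$ put $(\varsigma_j,n_j)=(-1,2)$, except that $(\varsigma_1,n_1)=(1,|m|)$ when $m\ne0$. Let $n$ be a large prime. For parameters in the box
$$\theta\in[\pi/4,\pi/3],\qquad\xi_j,\eta_j\in[\kappa,1/\kappa],$$
with $\kappa>0$ to be fixed below, set
$$c_j=\xi_j/n,\qquad\delta_j=e^{-n\eta_j/\xi_j},\qquad R_\theta=x^2-2x\cos\theta+1,$$
$$f=xR_\theta\prod_j\big((x-j)^2-\varsigma_j\delta_j^2\big),\qquad P=x\Big(1+\sum_j\frac{c_j}{x-j}\Big)\prod_j(x-j).$$

Let $w_j=\sqrt{(x-j)^2-\varsigma_j\delta_j^2}\sim x-j$, cut along the segment joining its zeros. In the sector $|\arg x|<\theta$ with these cuts removed,
$$dp=h(x)\Big(1+\sum_j\frac{c_j}{x-j}\Big)\prod_j\frac{x-j}{w_j}\,dx,\qquad h=\frac12\sqrt{\frac{x}{R_\theta}},$$
where $h>0$ on the positive axis. Define $p=\int_0dp$ in the upper half of the cut sector and on its boundary.

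Put $b_j=j-\delta_j$ if $\varsigma_j=1$, and $b_j=j+i\delta_j$ if $\varsigma_j=-1$. Also put
$$\omega_j=\frac1{2\pi i}\oint_{|x-j|=1/4}dp,$$
which is real by symmetry.

*Step 2: the limit $n\to\infty$.* Uniformly on the box,
$$p(e^{i\theta})\to J(\theta):=\int_0^{e^{i\theta}}h\,dx,\qquad n\omega_j\to\xi_jh(j),\qquad\operatorname{Re}p(b_j)\to\int_0^jh\,dx-\eta_jh(j).\tag{3-3}$$
The first two limits hold because $c_j=O(1/n)$ and the $\delta_j$ are exponentially small.

For the third, note that $dp\to h\,dx$ outside the discs $|x-j|<1/4$. In the $j$-th disc we can write
$$dp=K_j(x)\,dw_j+c_jh_j\,\frac{dx}{w_j},$$
where $K_j$ is holomorphic and tends uniformly to $h$, and the real constant $h_j$ tends to $h(j)$. Integrate along the radius that ends at $b_j$. The first term tends to the integral of $h\,dx$ up to $j$. The second has the primitive $c_jh_j\log(x-j+w_j)$, so its real part contributes $c_jh_j(\log\delta_j+O(1))\to-\eta_jh(j)$. This proves (3-3).

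*Step 3: the period problem.* We have
$$J(\theta)=\frac{e^{3i\theta/2}}2\int_0^1\frac{\sqrt r\,dr}{\sqrt{(1-r)(1-re^{2i\theta})}}.$$
Including the prefactor, the integrand has argument strictly between $3\theta/2$ and $\theta+\pi/4$. Hence $\operatorname{Im}J>0$ on $[\pi/4,\pi/3]$, and $\operatorname{Re}J(\pi/4)>0>\operatorname{Re}J(\pi/3)$.

Consider the $2g-1$ real equations
$$\operatorname{Re}p(e^{i\theta})=0,\qquad\pi n\omega_j-n_j\operatorname{Im}p(e^{i\theta})=0,\qquad\operatorname{Re}p(b_j)=0,\tag{3-4}$$
paired with the variables $\theta$, $\xi_j$, $\eta_j$ respectively. For small $\kappa$, the limit of each left side, given by (3-3), has strictly opposite signs on the corresponding pair of faces of the box. The same then holds for all large $n$. By the Poincaré–Miranda theorem, (3-4) has a solution. Put $L=\pi n/\operatorname{Im}p(e^{i\theta})>0$. Then
$$Lp(e^{i\theta})=\pi in,\qquad L\omega_j=n_j.$$

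By conjugation symmetry, passing above the $j$-th cut from left to right changes $\operatorname{Im}p$ by $-\pi\omega_j$. For a vertical cut, half of this change occurs on reaching its tip, since $dp$ has opposite values on the two sides. For the horizontal cut, $dp$ is imaginary along it. As $n_j=2$ for the vertical cuts, $L\int_0^bdp\in\pi i\mathbb Z$ for every finite branch point $b$.

The paths from $0$ to the other $2g$ finite branch points can be chosen disjoint away from $0$. Their closed lifts then generate $H_1(C_g,\mathbb Z)$. So all periods of $L\,dp$ lie in $2\pi i\mathbb Z$.

*Step 4: the loops.* Put $R=f/x$, and fix a small $\alpha>0$ independent of $n$. Then $R+\alpha^2x>0$ for $x\le0$. On $x>0$, $R$ can be negative only on $[1-\delta_1,1+\delta_1]$, where it is $O(\delta_1^2)$. For large $n$, the monic polynomial $R+\alpha^2x$ is therefore positive on $\mathbb R$, and equals $F\bar F$ for a monic $F$. Thus $(F,\alpha x)\in\mathcal T_f$.

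Lemma 3-4 gives an al loop. Its rotation index is $0$ if $m=0$, and $\pm L\omega_1=\pm m$ otherwise. The reflection $(F,a)\mapsto(\bar F,-a)$ changes the sign.

The periods of $L\,dp$ include $2\pi in$ and $2\pi in_1$, which are coprime multiples of $2\pi i$. So the loop is primitive. By Remark 3-3 (1), similar loops have the same branch points up to a positive factor. Since $\delta_1\to0$ as $n\to\infty$, we obtain infinitely many similarity classes.

*Step 5: genus one.* For $g=1$, the construction works with $n=1$ and $\operatorname{Re}J(\theta)=0$, so an al loop exists. For any al loop of genus one, $F(0)=\gamma=ce^{i\phi}$, and (2-3) reads
$$\tfrac i2k_s-\tfrac14k^2=\lambda_2-2ce^{i\phi}.$$
Differentiating and eliminating $c$ gives $k_{ss}+\frac12k^3+2\lambda_2k=0$. Hence $\lambda_2$ is real and the loop is an elastica. The closed planar elasticae are the covers of the circle and of the figure-eight (Euler; see [LS]). Part (1) excludes the circle. ∎

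We turn to (3). For a loop $Z$, put $\nu=3$ if $S=0$ and $\nu=2$ otherwise.

**Lemma 3-5.** *Let $Z$ be a loop and $r_0>0$. There are loops arbitrarily $C^\infty$-close to $Z$, of area zero if $Z$ has area zero, for which $\Delta^2-1$ vanishes to order exactly $2\nu$ at $z=0$ and has only simple zeros in $0<|z|\le r_0$.*

*Proof.* Let $\chi=\sum\epsilon_j\chi_j$ be a finite sum, with $\chi_j$ real, smooth and supported in $(0,L)$. Replace $(Z,\bar Z)$ by $(Z+i\chi Z_s,\ \bar Z-i\chi\bar Z_s)$.

Equation (2-9) is invariant under reparametrization. It therefore computes the monodromy of the perturbed loop for small real $\epsilon$, and it depends holomorphically on complex $\epsilon$. Since $[\delta\Omega,\Omega_s]=-2i\chi\sigma_3$, integration by parts gives the first variations
$$\delta S=-\int\chi\,ds,\qquad\delta\mathcal I=4i\int\chi Z\,ds,\qquad\Xi^{-1}\delta\Xi\big|_{s=L}=2iz^2\int\chi\,\Xi^{-1}\sigma_3\Xi\,ds.\tag{3-5}$$

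If $S\ne0$, let $\mathcal E$ be the whole parameter space. If $S=0$, include a $\chi_j$ of nonzero mean and let $\mathcal E$ be the hypersurface $S=0$. It is smooth at $0$, with tangent space $\int\chi=0$. In this case, since $Z$ is not constant, a preliminary perturbation achieves $\mathcal I\neq0$. By (2-7), the order at $z=0$ is then exactly $2\nu$ for all small $\epsilon\in\mathcal E$.

Fix $z\ne0$. We claim that the last variations in (3-5), with $\chi$ tangent to $\mathcal E$, span $\mathfrak{sl}_2(\mathbb C)$ for a suitable choice of the $\chi_j$. Otherwise there is a nonzero traceless solution of $Y_s=z[\Omega_s,Y]$ whose entry $Y_{11}=c$ is constant, with $c=0$ if $S\ne0$. The equation says
$$\partial_sY_{12}=-2zc\bar Z_s,\qquad\partial_sY_{21}=2zcZ_s,\qquad\bar Z_sY_{21}=Z_sY_{12},$$
and $\det Y$ is constant.

If $c\neq0$, then $(\bar Z-c')(Z-c'')$ is constant for some constants $c',c''$. Its real part puts $Z$ on a circle, contrary to $S=0$. If $c=0$, then $Y_{12}$ and $Y_{21}$ are constant. They vanish because $Z_s^2$ is not constant. This proves the claim.

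Enlarge $r_0$ so that no zero lies on $|z|=r_0$. Choose finitely many $\chi_j$ so that the claim holds at each nonzero zero of $\Delta^2-1$ in the disc. Near each of these zeros, $(z,\epsilon)\mapsto\Xi(L)\in SL_2(\mathbb C)$ is a submersion.

By parametric transversality, for almost all small complex $\epsilon\in\mathcal E$ the map $z\mapsto\Xi(L)$ there avoids $\pm1$ and is transverse to the smooth hypersurfaces $\{\operatorname{tr}=\pm2\}\setminus\{\pm1\}$. For these $\epsilon$ the zeros are simple. Their discriminant is therefore a holomorphic function on $\mathcal E$ that is not identically zero near $0$. It is nonzero at real points of $\mathcal E$ arbitrarily close to $0$. ∎

From now on $L=\pi$. Let $\mathcal H^l$ be the complex Sobolev space of $\pi$-periodic functions with $l$ derivatives in $L^2$. Write $k=\sum\hat k_ne^{-2ins}$ and $D=\frac12(M_{12}+M_{21})$.

**Lemma 3-6.** *Let $k_0$ be smooth and real, and let $\mathcal B$ be the unit ball about $k_0$ in $\mathcal H^l$, $l\ge1$. For $N_0$ sufficiently large, the following hold.*

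1. *Let $k\in\mathcal B$ and $N\ge N_0$. In $|z|<N+\frac12$, $D$ has $2N+1$ zeros and $\Delta^2-1$ has $4N+2$ zeros. All other zeros lie in the discs $|z-in|<\frac14$, $|n|>N$. Each such disc contains one zero $z_n$ of $D$ and two zeros of $\Delta^2-1$. For real $k$, $z_n$ is imaginary.*
2. *There is a biholomorphic map $\Phi$, commuting with complex conjugation, from a neighbourhood of $k_0$ onto a neighbourhood of a smooth function $v_0=\Phi(k_0)$, with the following property. Let $k$ be real and $|n|>N_0$. If the $n$-th Fourier coefficient of $\Phi(k)$ vanishes, then $M(z_n)=\pm1$ and $z_n$ is a double zero of $\Delta^2-1$. Otherwise the two zeros in the $n$-th disc are simple.*

*Proof.* Conjugate by $(\sigma_1+\sigma_3)/\sqrt2$, and denote the result by a tilde. Then $\tilde{\mathcal L}=z\sigma_3+\mu\sigma_1$ and $2D=\tilde M_{11}-\tilde M_{22}$. The gauge transformation $1+\frac{\mu}{2z}\begin{pmatrix}0&-1\\1&0\end{pmatrix}$ reduces $\tilde{\mathcal L}$ to $z\sigma_3$ plus a term that is $O(1/z)$ in $L^1$. Gronwall's inequality gives
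$$\tilde\Psi(s,z)=e^{zs\sigma_3}+O\big(e^{s|\operatorname{Re}z|}/|z|\big)\tag{3-6}$$
for large $|z|$ and $0\le s\le\pi$, uniformly on bounded subsets of $\mathcal H^1$.

Rouché's theorem, applied with $\sinh\pi z$ and $\sinh^2\pi z$, proves the counts in (1). It also shows that $z_n=in+O(1/n)$ and that $z_n$ is holomorphic in $k$. For real $k$ the zeros are symmetric under $z\mapsto-\bar z$, so $z_n$ is imaginary.

For (2), define
$$r_1=\mu,\qquad r_{j+1}=-\partial_sr_j-\mu\sum_{j'+j''=j}r_{j'}r_{j''},\qquad\rho=\sum_{j=1}^lr_j(2z)^{-j}.$$
Then $r_{l+1}-(-1)^l\partial_s^l\mu$ is bounded in $\mathcal H^1$ for $k\in\mathcal B$. Moreover
$$E:=\rho_s+2z\rho+\mu\rho^2-\mu=-r_{l+1}(2z)^{-l}+O(|z|^{-l-1}),\tag{3-7}$$
with the error uniform in $s$.

Let $\psi$ solve $\psi_s=\tilde{\mathcal L}\psi$ with $\psi(0)=(1,\rho(0))$, and put $\psi_*=\psi_2-\rho\psi_1$. Then $\psi_*(0)=0$ and $\partial_s\psi_*=-(z+\mu\rho)\psi_*-E\psi_1$. At $z=z_n$ define
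$$\beta_n(k)=\frac2{i\pi}\,\psi_*(\pi)\,e^{\int_0^\pi(z+\mu\rho)}=-\frac2{i\pi}\int_0^\pi E\,\psi_1\,e^{\int_0^s(z+\mu\rho)}\,ds.$$
In the last integral, $\psi_1$ and the exponential are both $e^{ins}+O(1/n)$. Inserting (3-7) and integrating by parts $l$ times gives, uniformly on $\mathcal B$,
$$\beta_n(k)=\hat k_n+O(|n|^{-l-1}).\tag{3-8}$$

Set
$$\Phi(k)=k+\sum_{|n|>N_0}\big(\beta_n(k)-\hat k_n\big)e^{-2ins}.$$
By (3-8), $\Phi$ is holomorphic and $\|\Phi-\mathrm{id}\|_{\mathcal H^l}=O(N_0^{-1/2})$ on $\mathcal B$. Cauchy's estimate shows that $d\Phi(k_0)$ is invertible for large $N_0$. For real $k$ the $r_j$ are imaginary, and $(\bar\psi_1,-\bar\psi_2)$ is the corresponding solution at $\bar z_n=z_{-n}$. Hence $\beta_{-n}=\bar\beta_n$, and $\Phi$ is real.

For real $k$, the matrix $\tilde M(z_n)$ lies in $SU(2)$ and has equal diagonal entries. So
$$\tilde M(z_n)=\begin{pmatrix}\Delta&B_n\\-\bar B_n&\Delta\end{pmatrix},\qquad\psi_*(\pi)=-\bar B_n-B_n\rho(0)^2.$$
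Since $|\rho(0)|\le\frac12$ for large $N_0$, the quantities $|\beta_n|$ and $|B_n|$ are comparable, uniformly in $n$. In particular, $\beta_n=0$ exactly when $M(z_n)=\pm1$. Also $B_n$ does not depend on $l$. Applying (3-8) to $k_0$ with larger exponents therefore shows that $\beta_n(k_0)$ decays faster than every power, so $v_0$ is smooth.

Finally, suppose that a zero of $\Delta^2-1$ in the $n$-th disc is imaginary. There $M\in SU(2)$ has trace $\pm2$, so $M=\pm1$. The zero is then double and equals $z_n$. If neither zero is imaginary, the two are distinct mirror images. ∎

**Proof of Theorem 3-2 (3).** After a similarity, we may assume that $Z$ has length $\pi$ and that $Z(0)=0$, $\phi(0)=0$. Let $k_0$ be its curvature.

*Step 1: the constraints.* For $k$ near $k_0$, form the curve $Z$ as in Lemma 2-6 (2). Let $\mathcal K(k)$ consist of $\int_0^\pi k$, $\operatorname{Re}Z(\pi)$ and $\operatorname{Im}Z(\pi)$, together with $\frac12\operatorname{Im}\int_0^\pi\bar Z\,dZ$ when $\nu=3$. These functionals extend holomorphically to complex $k$. From
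$$\delta Z(s)=i\int_0^s\delta k(s')\big(Z(s)-Z(s')\big)\,ds'$$
we find that their $L^2$ gradients at $k_0$ are $1$, $\operatorname{Im}Z$, $-\operatorname{Re}Z$ and $-\frac12|Z|^2$. These are independent, since a loop does not lie on a line and a loop of area zero does not lie on a circle.

Let $\mathcal P_N$ be the space of trigonometric polynomials with frequencies $|n|\le N$. Choose $N_1>N_0$ and a subspace $\mathcal V\subset\mathcal P_{N_1}$, spanned by real functions, on which $d(\mathcal K\circ\Phi^{-1})(v_0)$ is an isomorphism. By the implicit function theorem, the level set $\mathcal K=\mathcal K(k_0)$ is parametrized near $k_0$ by
$$k(v)=\Phi^{-1}\big(v+\mathsf e(v)\big),\qquad v\in\mathcal B'.$$
Here $\mathcal B'$ is a small ball in $\mathcal V^\perp\subset\mathcal H^l$ about the projection $v_0'$ of $v_0$. The map $\mathsf e:\mathcal B'\to\mathcal V$ is holomorphic and real, and $k(v)$ is Lipschitz.

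For real $v$, $k(v)$ is the curvature of a closed curve with the rotation index of $Z$. This curve has area zero if $\nu=3$.

*Step 2: truncation.* Let $Q_v(z)$ be the monic polynomial formed from the zeros of $\Delta^2-1$ in $|z|<N_1+\frac12$ for the potential $k(v)$. It is even and holomorphic in $v$. By (2-7) and analytic continuation, it is divisible by $z^{2\nu}$. Let $\mathcal D(v)$ be the discriminant of $Q_v/z^{2\nu}$.

Apply Lemma 3-5 with $r_0=N_1+1$, and rescale the resulting loops to length $\pi$. This shows that $\mathcal D\not\equiv0$ on $\mathcal B'$.

For $N\ge N_1$, Fourier truncation to $\mathcal P_N$ preserves $\mathcal V^\perp$. Hence, for all large $N$, $\mathcal D$ is not identically zero on the convex set $\mathcal B'\cap\mathcal P_N$. Neither is any coordinate $\hat v_n$ with $N_1<|n|\le N$. We can therefore choose a real $v\in\mathcal B'\cap\mathcal P_N$, within $e^{-N}$ of the truncation of $v_0'$, at which all these functions are nonzero.

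Put $k=k(v)$. Since $v_0'$ is smooth,
$$\|k-k_0\|_{\mathcal H^l}=O(N^{-q})\quad\text{for every }q.\tag{3-9}$$
By Lemma 3-6, the spectrum of $k$ has the following form:

- $\Delta^2-1$ vanishes to order exactly $2\nu$ at $z=0$;
- its other zeros in $|z|<N+\frac12$ are simple;
- its remaining zeros are the double zeros $z_n$, $|n|>N$, and $M(z_n)=\pm1$.

*Step 3: the hyperelliptic curve.* Put
$$H=c\,z^2\prod_{n>N}\big(1-z^2/z_n^2\big).$$
The function $D/H$ is odd, real, entire of order at most one, and has $2N-1$ zeros. By Hadamard's theorem and parity, it is a polynomial of degree $2N-1$. Choose the real constant $c$ so that it is monic, and define
$$X(s,z)=\Psi(s)\,\frac{M-\Delta}{H}\,\Psi(s)^{-1}.$$
This matrix is entire in $z$ and satisfies $X_s=[\mathcal L,X]$.

Now $\Psi M\Psi^{-1}$ is the monodromy of a translate of $k$, so (3-6) applies to it. On the circles $|z|=j+\frac12$, $j\to\infty$, we obtain
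$$X=\frac DH\big(\sigma_1+O(1/z)\big).$$
Hence $X$ is a polynomial in $z$ with leading term $z^{2N-1}\sigma_1$. The symmetries of Lemma 2-6 (1) give
$$X=\begin{pmatrix}ia(x)&zF(x)\\z\bar F(x)&-ia(x)\end{pmatrix},$$
where $F$ is monic of degree $g=N-1$, and $a$ is real of degree at most $g$.

The Lax equation reads $F_s=ikF-2ia$ and $a_s=-2x\operatorname{Im}F$. The coefficient of $x^g$ in the first equation gives $k=2a_g$, so this is the $s$-flow of (2-6). The polynomial
$$f=xF\bar F-a^2=\frac{\Delta^2-1}{H^2}$$
is monic of degree $2g+1$. By Step 2, its nonzero roots are simple and its order at $x=0$ is $\nu-2$. Thus $C_g$ is nonsingular, and $f(0)=0$ when $\nu=3$.

By Lemma 2-4, $k$ is the curvature of a hyperelliptic loop $Z_g$ of genus $g$, which is an al loop when $\nu=3$. The estimate for $Z_g-Z$ follows from (3-9). Since $l$ is arbitrary, every loop of area zero is a $C^\infty$ limit of al loops. The converse follows from (1) and the continuity of $S$. ∎

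**Proof of Theorem 3-2 (4).** All the loops constructed come from points of $\mathcal T_f$, so Lemma 2-4 provides an $L$-periodic solution $k(s,t)$. By (2-4), the systems
$$\phi_s=k,\quad\phi_t=-\tfrac12k^3-k_{ss}\qquad\text{and}\qquad Z_s=e^{i\phi},\quad Z_t=-\left(\tfrac12k^2+ik_s\right)e^{i\phi}$$
are compatible. The difference $\phi(s+L,t)-\phi(s,t)$ has zero derivatives, so it remains $2\pi m$. Then $Z(s+L,t)-Z(s,t)$ also has zero derivatives, so it remains $0$. This completes the proof of Theorem 3-2. ∎

## §4. Discussion

The Miura relation $U=\mu_s+\mu^2$ determines $\mu$ only after a point of $C_g$ has been chosen, and the al function corresponds to choosing a branch point. For closed curves this choice has a Euclidean meaning. By (2-7) and (2-8), a branch point forces the area to vanish. Conversely, a hyperelliptic loop with $S=0$ and $\mathcal I\neq0$ has $f(0)=0$, and so is an al loop. Among closed curves, the vanishing of the area is the only property of the construction of [Ma1] that survives passage to the $C^\infty$ closure.

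The proof of Theorem 3-2 (3) also suggests a way to view the genus. In the coordinates $\Phi$, the approximating loops of genus $g$ are trigonometric polynomials of degree $g+1$. The rapid convergence in the theorem is the ordinary convergence of the Fourier series of a smooth function.

Some questions remain. The genus from which the approximation begins depends on the loop, and we have not estimated it. The loops in Theorem 3-2 (2) come from nearly degenerate curves, and we have not classified all al loops of a given genus. We have also not determined which of their motions are periodic in time.
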